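\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Kucera}{Ku\v{c}era}
\newcommand{\Folner}{F\o{}lner}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{lem}[theorem]{Lemma}

\begin{document}

\title{Lindenstrauss's ergodic theorem holds at every Martin-L\"of random point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\maketitle

\begin{abstract}
For a computable ergodic action of an amenable group, we show that the averages of any lower semicomputable function along any computable tempered \Folner\ sequence converge to the integral at every Martin-L\"of random point. Previously this was known for bounded functions and two-sided \Folner\ sequences, and for balls in groups of polynomial growth (Moriakov). The argument has two parts. We show that the iteration behind \Kucera's theorem survives errors of finite total measure, even if the errors are not effective. Then we split the function by scales in such a way that the lack of invariance of the averages produces only errors of this kind. More generally, for \Folner\ sequences with a computable rate of invariance the effective ergodic theorem turns out to be equivalent to the classical one. Without the \Folner\ property this equivalence fails. We also obtain an effective ergodic theorem for spheres in free groups.
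\end{abstract}

\section{Introduction}

Let a countable group $G$ act on a probability space $(X,\mu)$ by measure-preserving transformations. For a function $f$ on $X$ and a finite nonempty set $F\subset G$, consider the average
\[
A_Ff(x)=\frac1{|F|}\sum_{s\in F}f(sx).
\]
Finite sets $F_0,F_1,\ldots$ form a (left) \emph{\Folner\ sequence} if $|sF_n\triangle F_n|/|F_n|\to0$ for every $s\in G$. Groups that have such a sequence are called \emph{amenable}. The sequence is \emph{tempered} if
\[
\Bigl|\bigcup_{m<n}F_m^{-1}F_n\Bigr|\le C|F_n|
\]
for some constant $C$ and all $n$. Every \Folner\ sequence has a tempered subsequence. Lindenstrauss~\cite{Lin01} proved that for an ergodic action, an integrable $f$ and a tempered \Folner\ sequence, $A_{F_n}f(x)$ converges to $\int f\dd\mu$ for almost all~$x$. Birkhoff's theorem is the case where $G=\mathbb Z$ and $F_n=\{0,\ldots,n\}$.

\medskip
Can ``almost all $x$'' be replaced by ``all Martin-L\"of random $x$'' when the data are effective? For Birkhoff's theorem the answer is positive. V'yugin~\cite{Vyu97} proved this for computable functions. Bienvenu, Day, Hoyrup, Mezhirov and Shen~\cite{BDHMS12}, and independently Franklin, Greenberg, Miller and Ng~\cite{FGMN12}, extended it to effectively open sets and lower semicomputable functions. The proof in~\cite{BDHMS12} rests on the following idea. The points where the upper limit of the averages is too large form an \emph{invariant} set. By the classical theorem, this set has an effectively open cover of measure less than~$1$. Finally, by a generalization of \Kucera's theorem~\cite{Kuc85}, such a cover cannot contain the whole orbit of a random point.

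Moriakov~\cite{Mor18} took up the question for amenable groups. He extended \Kucera's theorem to their actions and deduced the effective ergodic theorem in two cases. In the first, $f$ is \emph{bounded} and the tempered sequence is \emph{two-sided}, that is, $|F_ns\triangle F_n|/|F_n|\to0$ as well. In the second, $G$ has polynomial growth and the $F_n$ are balls. (The Shannon--McMillan--Breiman theorem for random points of amenable actions is studied in~\cite{Day18}.) These restrictions are what makes the upper limit invariant. Indeed, $A_{F_n}f(sx)$ is the average of $f$ over $F_ns\,x$, and for a left \Folner\ sequence the set $F_ns$ can be far from~$F_n$. If $f$ is unbounded, even a few boundary terms can change the upper limit; Moriakov points out that this happens already for the intervals $[-2^n,2^n]$ in~$\mathbb Z$. To our knowledge, the effective form of Lindenstrauss's theorem has remained open both for unbounded functions and, in the one-sided case, for effectively open sets.

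We remove both restrictions (Theorem~\ref{thm:lindenstrauss}). We keep the iteration used in~\cite{BDHMS12}, but we no longer apply it to an invariant set.

In Section~\ref{sec:kucera} we prove a version of \Kucera's theorem with errors. At each step the measure of the cover is multiplied by a constant less than~$1$ and an error is added. Nothing has to be computable about the errors; it is enough that their sum is finite.

Section~\ref{sec:amenable} deals with amenable groups. After some preparation (Section~\ref{subsec:setting}), we bound the upper limit of the averages at a random point by a constant multiple of the integral (Section~\ref{subsec:bound}), and derive convergence from this bound (Section~\ref{subsec:main}). The proof is not confined to tempered sequences. In Section~\ref{subsec:equiv} we show that for a large class of \Folner\ sequences, which includes all those with a computable rate of invariance, the effective theorem in $L^p$ holds exactly when the classical one does. In Section~\ref{subsec:counter} we construct averages over subsets of $\mathbb Z$ for which the classical theorem is true and the effective one is false.

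Section~\ref{sec:free} contains an application outside the amenable world: the theorem of Nevo, Stein and Bufetov on spherical averages in free groups also holds at all random points. Only ergodic actions are considered in this paper.

\section{\Kucera's theorem with errors}\label{sec:kucera}

From now on $X$ is the Cantor space and $\mu$ is a computable probability measure on it. An \emph{interval} is the set of all sequences with a given prefix, and an \emph{effectively open} set is the union of a computably enumerable family of intervals. A point is (Martin-L\"of) \emph{random} if it avoids $\bigcap_kU_k$ whenever the sets $U_k$ are uniformly effectively open and $\mu(U_k)$ tends to~$0$ at a computable rate. A \emph{basic function} is a linear combination of indicators of intervals with nonnegative rational coefficients. A function $f\colon X\to[0,+\infty]$ is \emph{lower semicomputable} if it is the limit of a computable nondecreasing sequence of basic functions.

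We use three standard facts (see~\cite{DH10} for background). A random point lies in no interval of measure zero. An integrable lower semicomputable function is finite at every random point. Finally, if $x$ is $\mu$-random and $m$ is another computable measure, then the pair $(x,\xi)$ is $(\mu\times m)$-random for $m$-almost all~$\xi$. The last fact is a weak form of van Lambalgen's theorem~\cite{vL87}. It follows from the second one, applied to the function $x\mapsto\sum_km\{\xi:(x,\xi)\in U_k\}$, where $(U_k)$ is a universal test for $\mu\times m$ with $(\mu\times m)(U_k)\le2^{-k}$.

\begin{theorem}\label{thm:kucera}
Let $D_0,D_1,\ldots$ be uniformly effectively open sets, let $V_0\supset V_1\supset\ldots$ be arbitrary measurable sets, and let $r<1$. Assume that
\begin{itemize}
\item[\textup{(a)}] given an interval $I$ of positive measure, one can compute a number $j(I)$ such that $\mu(I\cap V_{j(I)})\le r\mu(I)$;
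\item[\textup{(b)}] $\sum_j\mu(D_j\setminus V_j)<\infty$.
\end{itemize}
Then every random point belongs to only finitely many of the sets $D_j$.
\end{theorem}

The argument of~\cite{BDHMS12} corresponds to $D_j=V_j=\bigcap_{i\le j}T^{-i}(A)$, where $T$ is ergodic and $A$ is effectively open of measure less than~$1$. In that case the sum in~(b) is zero.

\begin{proof}
We enumerate families $\mathcal I_0,\mathcal I_1,\ldots$, each consisting of disjoint intervals that carry integer labels. The family $\mathcal I_0$ contains only $X$, with label $-1$. When an interval $I$ with label $l$ appears in $\mathcal I_k$, we wait until we see that $\mu(I)>0$ and then compute $j^*=\max(j(I),l+1)$. We enumerate the set
\[
I\cap\bigcup_{j\ge j^*}D_j
\]
as a union of disjoint intervals $J$, each of which comes with a number $j\ge j^*$ such that $J\subset D_j$. These intervals go into $\mathcal I_{k+1}$, with the numbers $j$ as labels.

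Let $U_k$ be the union of $\mathcal I_k$. The sets $U_k$ are uniformly effectively open and decreasing. A random point that belongs to infinitely many $D_j$ belongs to every~$U_k$. It remains to estimate $\mu(U_k)$.

For $k\ge1$ and $x\in U_k$, let $l_k(x)$ be the label of the interval of $\mathcal I_k$ that contains~$x$, and put
\[
E_k=\{x\in U_k: x\notin V_{l_k(x)}\}.
\]
If $x\in U_{k+1}\setminus E_{k+1}$ and $I$ is the interval of $\mathcal I_k$ that contains $x$, then $x\in V_{l_{k+1}(x)}\subset V_{j(I)}$. So~(a) gives
\[
\mu(U_{k+1})\le r\mu(U_k)+\mu(E_{k+1}).
\]
A point $x\in E_k$ belongs to $D_j\setminus V_j$ for $j=l_k(x)$, and the labels $l_k(x)$ strictly increase with~$k$. Hence $x$ belongs to no more of the sets $E_k$ than of the sets $D_j\setminus V_j$. Integrating, we get $\sum_k\mu(E_k)\le b$, where $b$ is the sum in~(b). Summing the displayed inequalities, we find
\[
\sum_{k\le n}\mu(U_k)\le1+r\sum_{k\le n}\mu(U_k)+b
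\]
for every $n$. Fix an integer $B\ge(1+b)/(1-r)$. Since the measures $\mu(U_k)$ do not increase, $\mu(U_n)\le B/(n+1)$. Thus $\bigcap_nU_n$ contains no random point.\qed
\end{proof}

\section{Actions of amenable groups}\label{sec:amenable}

\subsection{Computable actions and tame sequences}\label{subsec:setting}

Let $G$ be an infinite computable group: its elements are coded by natural numbers and multiplication is computable. A sequence of finite subsets of $G$ is \emph{computable} if the full list of elements of the $n$th set can be computed from~$n$.

Let $R\subset X$ be the set of random points. By a \emph{computable action} we mean a measure-preserving action of $G$ on $R$ such that some oracle machine computes $sx$ from $s\in G$ and $x\in R$. This covers the actions considered in~\cite{Mor18}. It also covers actions by uniformly computable maps that are defined only almost everywhere, since such maps are defined on $R$ and preserve it.

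We do not distinguish between sets, or functions, that agree on~$R$. With this convention, $s^{-1}I$ is effectively open for every interval $I$, and $x\mapsto f(sx)$ is lower semicomputable whenever $f$ is, uniformly in all the data. For a finite set $K$, the sets $s^{-1}I$ with $s\in K$ generate a finite partition into effectively open pieces. The measures of the pieces are lower semicomputable and add up to~$1$, so they are computable. In particular, the number $\|A_K\chi_I-\mu(I)\|_1$ can be computed from $K$ and~$I$. Here $\chi$ denotes an indicator function.

Let $p\ge1$. We say that the sequence $(F_n)$ satisfies the \emph{maximal inequality in $L^p$} for a given action if there is a constant $c$ such that
\begin{equation}\label{eq:max}
\mu\Bigl\{x:\sup_nA_{F_n}h(x)>1\Bigr\}\le c\int h^p\dd\mu
\qquad\text{for all measurable }h\ge0 .
\end{equation}
We need two classical results about an amenable group~$G$.
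\begin{itemize}
\item A tempered \Folner\ sequence satisfies the maximal inequality in $L^1$ for every measure-preserving action. If the action is ergodic and $f$ is integrable, then $A_{F_n}f\to\int f\dd\mu$ almost everywhere~\cite{Lin01}.
\item For every finite $Q\subset G$ and $\varepsilon>0$ there is a finite nonempty set $K=K^{-1}$ such that $|sK\triangle K|\le\varepsilon|K|$ for all $s\in Q$. Indeed, $G$ has a two-sided \Folner\ sequence~\cite[I.\S1]{OW87}, and one can take $K=F\cup F^{-1}$ for a late enough term $F$ of it.
\end{itemize}

For a computable \Folner\ sequence, the convergence $|sF_n\triangle F_n|/|F_n|\to0$ need not have a computable rate. A weaker kind of effectivity is enough for us. Call a computable \Folner\ sequence \emph{tame} if there are an integer $C$ and an algorithm that, given a finite set $K\subset G$, finds a number $N$ such that
\[
|KF_n|\le C|F_n|\qquad\text{for all }n\ge N .
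\]
If the rate of convergence is computable (uniformly in $s$), the sequence is tame with $C=2$.

\begin{lem}\label{lem:tame}
Every computable tempered \Folner\ sequence is tame.
\end{lem}

\begin{proof}
Given $K$, search for $m$ and $t\in G$ such that $K^{-1}t\subset F_m$. They exist by the \Folner\ property. Then $t^{-1}K\subset F_m^{-1}$, so for all $n>m$ we have $|KF_n|=|t^{-1}KF_n|\le|F_m^{-1}F_n|\le C|F_n|$.\qed
\end{proof}

Next we interleave a tame sequence with a second, much more regular one.

\begin{lem}\label{lem:scales}
Let $(F_n)$ be tame with constant $C$. There are a computable tempered \Folner\ sequence of sets $K_j=K_j^{-1}$ and a computable sequence $N_0<N_1<\ldots$ such that
\begin{itemize}
\item[\textup{(i)}] $|K_jF_n|\le C|F_n|$ for $n\ge N_j$;
\item[\textup{(ii)}] $|K_ks\triangle K_k|\le|K_k|/8$ whenever $k\ge j+2$ and $s$ belongs either to $K_j$ or to some $F_n$ with $n<N_{j+1}$.
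\end{itemize}
\end{lem}

\begin{proof}
Put $N_{-1}=0$. At step $k$, take a finite set $Q_k=Q_k^{-1}$ that contains the first $k+1$ elements of $G$, the sets $K_j$ for $j<k$, and the sets $F_n$ for $n<N_{k-1}$. Search for a finite nonempty set $K_k=K_k^{-1}$ such that
\[
|sK_k\triangle K_k|\le\frac{|K_k|}{8|Q_k|}\qquad\text{for all }s\in Q_k .
\]
Then use tameness to find $N_k>N_{k-1}$ that satisfies~(i). The sets $K_k$ form a \Folner\ sequence, which is tempered because $|Q_kK_k|\le2|K_k|$. Property~(ii) follows from the equality $|K_ks\triangle K_k|=|s^{-1}K_k\triangle K_k|$.\qed
\end{proof}

For an ergodic action, Lindenstrauss's theorem and dominated convergence show that $A_{K_j}h\to\int h\dd\mu$ in every $L^p$ ($p<\infty$) when $h$ is bounded.

\subsection{Bounding the upper limit}\label{subsec:bound}

The following estimate is the core of the paper.

\begin{theorem}\label{thm:bound}
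Consider a computable ergodic action and a \Folner\ sequence $(F_n)$ that is tame with constant $C$ and satisfies the maximal inequality in $L^p$ for this action. Let $g$ be lower semicomputable, with $\int g^p\dd\mu<\infty$. Then for every random point~$x$,
\[
\limsup_{n\to\infty}A_{F_n}g(x)\le3C\int g\dd\mu .
\]
\end{theorem}

Informally, we use the sets $K_j$ as scales, and cut $g$ in the manner of a Calder\'on--Zygmund decomposition. Take $n$ between $N_j$ and $N_{j+1}$. The part of $g$ that has low density at scale $j$ cannot make $A_{F_n}g$ large. The part that still has high density at a scale beyond $j+1$ is confined to a small and nearly invariant set, which can be handled as in~\cite{BDHMS12}. What remains is the part that has high density for the last time at scale $j$ or $j+1$. Each point contributes to it for at most two values of $j$, and so the resulting errors are summable.

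\begin{proof}
Fix a rational $a>\int g\dd\mu$ and take $K_j$ and $N_j$ from Lemma~\ref{lem:scales}. The sets
\[
D_j=\{x: A_{F_n}g(x)>3Ca\text{ for some $n$ with }N_j\le n<N_{j+1}\}
\]
are uniformly effectively open. It is enough to show that a random point belongs to finitely many of them. Put
\[
H_k=\{x:A_{K_k}g(x)>a\},\qquad\varphi_k=A_{K_k}\chi_{H_k},
\]
\[
V_j=\{x:\varphi_k(x)>3/8\text{ for some }k\ge j+2\}.
\]
The value $\varphi_k(sx)$ is the average of $\chi_{H_k}(tx)$ over $t\in K_ks$. So property~(ii) gives
\begin{equation}\label{eq:invariant}
|\varphi_k(sx)-\varphi_k(x)|\le1/8
\qquad\text{for $k\ge j+2$ and }s\in K_j\cup\bigcup_{n<N_{j+1}}F_n .
\end{equation}
We check the two conditions of Theorem~\ref{thm:kucera}.

\smallskip
(a) First, $\varphi_k\to0$ almost everywhere. Indeed, let $H^*_m=\bigcup_{k\ge m}H_k$. Since $A_{K_k}g\to\int g\dd\mu<a$ almost everywhere, $\mu(H^*_m)\to0$. For $k\ge m$ we have $\varphi_k\le A_{K_k}\chi_{H^*_m}$, and a second application of Lindenstrauss's theorem gives $\limsup_k\varphi_k\le\mu(H^*_m)$ almost everywhere.

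We can therefore fix a number $j_0$ such that the set
\[
Y=\{x:\varphi_k(x)>1/4\text{ for some }k\ge j_0\}
\]
has measure less than $1/4$. Given an interval $I$ of positive measure, search for $j\ge j_0$ with $\|A_{K_j}\chi_I-\mu(I)\|_1<\mu(I)/4$. This search terminates, and its result is our~$j(I)$. By~\eqref{eq:invariant}, $V_j\subset s^{-1}Y$ for every $s\in K_j$. Averaging over $s$ and using the symmetry of $K_j$, we obtain
\begin{align*}
\mu(I\cap V_j)&\le\frac1{|K_j|}\sum_{s\in K_j}\mu(sI\cap Y)=\int_YA_{K_j}\chi_I\dd\mu\\
&\le\mu(I)\mu(Y)+\mu(I)/4\le\mu(I)/2 .
\end{align*}
So condition~(a) holds with $r=1/2$.

\smallskip
(b) Put
\[
W_k=\{x:\varphi_k(x)>1/2\},\qquad Z_j=W_j\setminus\bigcup_{k\ge j+2}W_k .
\]
Let $x\notin V_j$ and $N_j\le n<N_{j+1}$. By~\eqref{eq:invariant}, none of the points $sx$ with $s\in F_n$ belongs to a set $W_k$ with $k\ge j+2$. So each of these points either belongs to $Z_j$ or lies outside $W_j$. Outside $W_j$ we have $2(1-\varphi_j)\ge1$. Hence
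\begin{equation}\label{eq:split}
A_{F_n}g(x)\le2A_{F_n}\bigl(g\cdot(1-\varphi_j)\bigr)(x)+A_{F_n}(g\chi_{Z_j})(x).
\end{equation}
To estimate the first term, let $L$ be the complement of $H_j$, so that $1-\varphi_j=A_{K_j}\chi_L$. Substituting $t=us$, we get
\begin{align*}
\sum_{s\in F_n}g(sx)\bigl(1-\varphi_j(sx)\bigr)
&=\frac1{|K_j|}\sum_{s\in F_n}\sum_{u\in K_j}g(sx)\chi_L(usx)\\
&\le\sum_{t\in K_jF_n}\chi_L(tx)\cdot\frac1{|K_j|}\sum_{u\in K_j}g(u^{-1}tx)\\
&=\sum_{t\in K_jF_n}\chi_L(tx)\,A_{K_j}g(tx)\;\le\;a|K_jF_n|\;\le\;Ca|F_n| .
\end{align*}
Thus the first term in~\eqref{eq:split} is at most $2Ca$. It follows that $\sup_nA_{F_n}(g\chi_{Z_j})>Ca$ on $D_j\setminus V_j$, and the maximal inequality yields
\[
\mu(D_j\setminus V_j)\le\frac{c}{(Ca)^p}\int_{Z_j}g^p\dd\mu .
\]
The sets $Z_j$ and $Z_k$ are disjoint when $k\ge j+2$, so no point belongs to more than two of them. Therefore
\[
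\sum_j\mu(D_j\setminus V_j)\le\frac{2c}{(Ca)^p}\int g^p\dd\mu<\infty,
\]
and Theorem~\ref{thm:kucera} applies.\qed
\end{proof}

\subsection{Convergence at random points}\label{subsec:main}

The factor $3C$ does no harm, because we apply the bound only to functions with a small integral.

\begin{theorem}\label{thm:general}
Consider a computable ergodic action and a tame \Folner\ sequence $(F_n)$ that satisfies the maximal inequality in $L^p$ for this action. Let $f$ be lower semicomputable, and assume that $\int f^p\dd\mu<\infty$ or $\int f\dd\mu=\infty$. Then $A_{F_n}f(x)\to\int f\dd\mu$ for every random point~$x$.
\end{theorem}

\begin{proof}
(1) Suppose first that $f$ is a basic function. Given $\varepsilon>0$, choose $K=K_j$ so that the function $g=|A_Kf-\int f\dd\mu|$ has integral less than~$\varepsilon$. This function is bounded and computable on $R$, so Theorem~\ref{thm:bound} applies to it. By the \Folner\ property,
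\begin{equation}\label{eq:coboundary}
|A_{F_n}(A_Kf)(x)-A_{F_n}f(x)|\le\sup|f|\cdot\max_{u\in K}\frac{|uF_n\triangle F_n|}{|F_n|}\to0 .
\end{equation}
Consequently,
\[
\limsup_n\Bigl|A_{F_n}f(x)-\int f\dd\mu\Bigr|\le\limsup_nA_{F_n}g(x)\le3C\varepsilon ,
\]
which proves the claim for basic functions.

(2) In general, let $f$ be the limit of a computable nondecreasing sequence of basic functions~$f_i$. By~(1), $\liminf_nA_{F_n}f(x)\ge\sup_i\int f_i\dd\mu=\int f\dd\mu$. If the integral is infinite, we are done. Otherwise $f-f_i$ is a lower semicomputable function in $L^p$, and part~(1) together with Theorem~\ref{thm:bound} gives
\[
\limsup_nA_{F_n}f(x)\le\int f_i\dd\mu+3C\int(f-f_i)\dd\mu .
\]
The right-hand side tends to $\int f\dd\mu$ as $i\to\infty$.\qed
\end{proof}

A computable tempered \Folner\ sequence is tame (Lemma~\ref{lem:tame}) and satisfies the maximal inequality in~$L^1$. So we arrive at the result announced in the title.

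\begin{theorem}\label{thm:lindenstrauss}
Let $(F_n)$ be a computable tempered left \Folner\ sequence in a computable group~$G$. For every computable ergodic action of $G$, every lower semicomputable function $f\colon X\to[0,+\infty]$ and every Martin-L\"of random point~$x$,
\[
\lim_{n\to\infty}\frac1{|F_n|}\sum_{s\in F_n}f(sx)=\int f\dd\mu .
\]
In particular, if $U$ is effectively open or effectively closed, then the fraction of $s\in F_n$ with $sx\in U$ tends to~$\mu(U)$.
\end{theorem}

The theorem carries over to arbitrary computable probability spaces, since the random points of such a space are in a measure-preserving bijection, computable in both directions, with the random points of a computable measure on~$X$~\cite{HR09}.

\begin{remark}
If the action is computable on the whole of $X$, then no weaker assumption on $x$ suffices. The orbit of a non-random point consists of non-random points, so it stays inside an effectively open set of measure at most~$1/2$. The computability of $(F_n)$ is needed too. A uniformly random sequence $x\in\{0,1\}^{\mathbb Z}$ has arbitrarily long runs of ones. Inside these runs one can choose intervals $F_n$ that grow fast enough to be tempered, and along them the frequency of ones in $x$ is~$1$.
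\end{remark}

\subsection{When the classical theorem implies the effective one}\label{subsec:equiv}

Temperedness is only a sufficient condition for almost everywhere convergence. For tame sequences, nothing beyond almost everywhere convergence is required.

\begin{theorem}\label{thm:equiv}
Let $(F_n)$ be a tame \Folner\ sequence in $G$ and let $p\ge1$ be rational. The following are equivalent.
\begin{itemize}
\item[\textup{(1)}] For every ergodic action of $G$ on a probability space and every $f\in L^p$, the averages $A_{F_n}f$ converge to the integral of $f$ almost everywhere.
\item[\textup{(2)}] For every computable ergodic action of $G$ and every lower semicomputable $f\in L^p$, they converge to the integral of $f$ at every random point.
\item[\textup{(3)}] There is a constant $c$ such that for every finitely supported $\psi\colon G\to[0,\infty)$ the set
\[
E(\psi)=\Bigl\{t\in G:\sup_n\frac1{|F_n|}\sum_{s\in F_n}\psi(st)>1\Bigr\}
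\]
has at most $c\sum_t\psi(t)^p$ elements.
\end{itemize}
\end{theorem}

The equivalence of (1) and (3) is classical. The two arguments below go back to Calder\'on~\cite{Cal68} and Sawyer~\cite{Saw66}; we include them because we need the second one to produce a lower semicomputable function.

\begin{proof}
Assume~(3). Take any measure-preserving action, a function $h\ge0$ in $L^p$ and a number $N$, and put $Q=\bigcup_{n\le N}F_n$. Applying~(3) to $\psi(t)=h(tx)\chi_{QF_m}(t)$, we get
\[
\bigl|\{t\in F_m:\max_{n\le N}A_{F_n}h(tx)>1\}\bigr|\le c\sum_{t\in QF_m}h(tx)^p .
\]
Integrate over $x$, divide by $|F_m|$, and let first $m$ and then $N$ tend to infinity. This gives the maximal inequality~\eqref{eq:max}, and (2) follows from Theorem~\ref{thm:general}. To get~(1), consider the functions $h-A_{K_j}h+\int h\dd\mu$ with bounded~$h$. They are dense in $L^p$, and their averages converge to their integrals by~\eqref{eq:coboundary}. The maximal inequality extends almost everywhere convergence to the closure.

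Now assume that (3) fails. For every $k\ge1$ we can then find, by exhaustive search, a finitely supported rational-valued $\psi_k\ge0$ and a finite set $E_k\subset E(\psi_k)$ such that
\[
k^p\sum_t\psi_k(t)^p<2^{-k}|E_k| .
\]
Consider independent bits $x(t,k)$, for $t\in G$ and $k\ge1$, where $x(t,k)=1$ with probability $1/|E_k|$. Let $G$ act by $(sx)(t,k)=x(ts,k)$. This action is computable, and it is ergodic because it is a Bernoulli shift of an infinite group. The function
\[
f(x)=\sup_{k,t}\;k\,\psi_k(t)\,x(t^{-1},k)
\]
is lower semicomputable, and $\int f^p\dd\mu\le\sum_{k,t}k^p\psi_k(t)^p/|E_k|\le1$.

Suppose that $x(u^{-1},k)=1$ for some $u\in E_k$. Taking $t=su$ in the definition of $f$, we see that $f(sx)\ge k\psi_k(su)$ for all $s$, so $\sup_nA_{F_n}f(x)>k$. For each $k$ such a $u$ exists with probability at least $1-1/e$, and these events are independent. Hence $\sup_nA_{F_n}f=\infty$ almost everywhere, while each $A_{F_n}f$ is finite almost everywhere. So both (1) and (2) fail.\qed
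\end{proof}

We do not know whether Theorem~\ref{thm:equiv} holds for computable \Folner\ sequences that are not tame.

\subsection{A counterexample without the \Folner\ property}\label{subsec:counter}

One might hope that every pointwise ergodic theorem with computable averages is valid at random points. This is not so, even for $G=\mathbb Z$.

\begin{theorem}\label{thm:counter}
There is a computable sequence of finite sets $F_n\subset\mathbb Z$ with the following properties.
\begin{itemize}
\item For every ergodic action of $\mathbb Z$ and every integrable $f$, the averages $A_{F_n}f$ converge to the integral of $f$ almost everywhere.
\item For some computable ergodic action, some finite union of intervals $U$ with $\mu(U)=1/4$ and some random point $x$, we have $A_{F_n}\chi_U(x)=0$ for infinitely many~$n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\theta\in(0,1)$ be a random real that is the limit of a computable increasing sequence of positive rationals~$\theta_i$, for example Chaitin's number (see~\cite{DH10}). Enumerate without repetitions all pairs $(l,2^{-l}\lfloor2^l\theta_i\rfloor)$ with $1\le l\le i$, and denote the $n$th pair by $(l_n,\beta_n)$. Each $l$ occurs finitely many times, so $l_n\to\infty$ and $\beta_n\to\theta$. For each $l$ the list contains the pair $(l,2^{-l}\lfloor2^l\theta\rfloor)$; we call the indices of these pairs \emph{correct}.

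Put $\alpha=\sqrt2$ and $t_{n,k}=k\beta_n+k^2\alpha$. Let $F_n$ consist of those $k\in\{0,\ldots,l_n-1\}$ for which the distance from $t_{n,k}$ to the nearest integer is less than~$1/4$. The set $F_n$ contains~$0$, and it is computable from $n$ because $t_{n,k}$ is irrational for $k>0$.

\smallskip
(1) Let $S$ be an ergodic transformation of a probability space $(Y,\rho)$, let $f\ge0$ be bounded, and write $e(t)=\exp(2\pi\mathrm it)$. We claim that for every integer $d\ne0$,
\begin{equation}\label{eq:twist}
b_n(y)=\frac1{l_n}\sum_{k<l_n}e(d\,t_{n,k})f(S^ky)\to0\qquad\text{almost everywhere.}
\end{equation}
We use van der Corput's method, as is usual for polynomial Wiener--Wintner theorems (cf.~\cite{Les90}). Fix $M\ge1$. If we replace each term of the sum by the mean of $M$ consecutive terms, $b_n$ changes by $O(M/l_n)$. Now apply the Cauchy--Schwarz inequality. Since $t_{n,k+m}-t_{n,k}=m\beta_n+2km\alpha+m^2\alpha$ and $\beta_n\to\theta$, we obtain
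\[
\limsup_n|b_n(y)|^2\le\lim_{l\to\infty}\frac1l\sum_{k<l}\Psi(2k\alpha,S^ky),
\]
where
\[
\Psi(t,y)=\Bigl|\frac1M\sum_{m<M}e\bigl(d(m\theta+mt+m^2\alpha)\bigr)f(S^my)\Bigr|^2 .
\]
The limit on the right exists for almost all $y$. Indeed, $\Psi$ is a finite sum of functions of the form $e(jt)h(y)$ with bounded $h$, and to each of them we can apply Birkhoff's theorem for the product of a rotation and~$S$. By dominated convergence and the irrationality of $\alpha$, the integral of the limit equals $\iint\Psi\dd t\dd\rho=\|f\|_2^2/M$. As $M$ is arbitrary, \eqref{eq:twist} follows.

By~\eqref{eq:twist} and Birkhoff's theorem, for almost all $y$ we have
\[
\frac1{l_n}\sum_{k<l_n}w(t_{n,k})f(S^ky)\to\int_0^1w\dd t\cdot\int f\dd\rho
\]
for all trigonometric polynomials~$w$. The same holds when $w$ is the indicator of an arc, since it can be squeezed between two trigonometric polynomials with close integrals. Taking $f=1$ gives $|F_n|/l_n\to1/2$, and then $A_{F_n}f\to\int f\dd\rho$ almost everywhere for every bounded~$f$. For an integrable $h\ge0$, comparison with the Birkhoff averages gives $\limsup_nA_{F_n}h\le2\int h\dd\rho$ almost everywhere. So convergence extends to all integrable functions by truncation.

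\smallskip
(2) Consider the skew shift $T(u,v)=(u+2\alpha,\,v+u+\alpha)$ of the torus $(\mathbb R/\mathbb Z)^2$, a standard example of an ergodic transformation. Its iterates are
\[
T^k(u,v)=(u+2k\alpha,\;v+ku+k^2\alpha).
\]
When the torus is identified with $X$ by binary expansions, $T$ generates a computable action. Let $U=\{(u,v):3/8\le v<5/8\}$. Choose $v\in(0,1/16)$ so that $x=(\theta,v)$ is random; almost every $v$ will do. If $n$ is correct and large, then $|k\theta-k\beta_n|\le l_n2^{-l_n}<1/16$ for all $k<l_n$. For $k\in F_n$, the second coordinate of $T^kx$ is then at distance less than $1/4+1/16+1/16=3/8$ from an integer. So $T^kx\notin U$, and $A_{F_n}\chi_U(x)=0$.\qed
\end{proof}

\section{An application: spheres in free groups}\label{sec:free}

Let $\mathbb F$ be a free group of finite rank at least~$2$, and let $S_n$ be the set of reduced words of length~$n$. Suppose that $\mathbb F$ acts on a probability space, and that the subgroup of words of even length acts ergodically. Nevo and Stein~\cite{NS94} proved that $A_{S_{2n}}f\to\int f\dd\mu$ almost everywhere when $f\in L^p$ for some $p>1$. Bufetov~\cite{Buf02} weakened the assumption to the integrability of $|f|\log^+|f|$, and Tao~\cite{Tao15} showed that $f\in L^1$ is not enough. Spheres are not \Folner\ sets, so in view of Theorem~\ref{thm:counter} an effective version cannot be taken for granted. Nevertheless, it is true.

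\begin{theorem}\label{thm:free}
Consider a computable action of $\mathbb F$ in which the words of even length act ergodically. Let $f$ be lower semicomputable, with $\int f\log^+\!f\dd\mu<\infty$. Then $A_{S_{2n}}f(x)\to\int f\dd\mu$ for every Martin-L\"of random point~$x$.
\end{theorem}

We follow the reduction of spherical averages to a reverse martingale on a larger space, due to Bufetov~\cite{Buf02}, in the geometric form given to it by Bowen and Nevo~\cite{BN13}. The martingale consists of averages over finite subgroups, so a simple case of Theorem~\ref{thm:lindenstrauss} applies to it.

\begin{proof}
Let $\Sigma$ be the set of generators and their inverses, and put $q=|\Sigma|-1$. Let $\partial$ be the space of sequences $\xi=(\xi_1,\xi_2,\ldots)$ of letters of $\Sigma$ with $\xi_{i+1}\ne\xi_i^{-1}$. Give it the computable measure $m$ under which all admissible prefixes of the same length are equally likely. Write $(x,\xi)\sim_n(x',\xi')$ if
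\[
\xi_i=\xi_i'\ \text{ for all }i>n\qquad\text{and}\qquad\xi_n\cdots\xi_1x=\xi_n'\cdots\xi_1'x' .
\]
Each equivalence class has $q^n$ elements.

These classes are the orbits of a finite group. For each letter $a$, number the letters different from $a^{-1}$ by the elements of $\mathbb Z/q$. The $i$th \emph{digit} of $\xi$ is the number of $\xi_i$ in the numbering attached to $\xi_{i+1}$. The first $n$ digits and $\xi_{n+1}$ determine $\xi_1,\ldots,\xi_n$. The group $G_n=(\mathbb Z/q)^n$ acts within each $\sim_n$-class by addition to the first $n$ digits. These actions are compatible, and together they give an action of $G=\bigcup_nG_n$. An element of $G_n$ replaces a prefix of length $n+1$ by another one with the same last letter, and moves $x$ by an element of $\mathbb F$ determined by the prefix. So the action preserves $\mu\times m$ and is computable (we code pairs by binary sequences). The subgroups $G_n$ form a computable tempered \Folner\ sequence in~$G$.

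\smallskip
(1) Let us check that this action is ergodic. The classes of $\sim_n$ are the fibres of $T^n$, where $T(x,\xi)=(\xi_1x,(\xi_2,\xi_3,\ldots))$ preserves $\mu\times m$. So a $G$-invariant function $u\in L^2$ can be written as $u_n\circ T^n$ for every $n$, with $u_n=u_{n+1}\circ T$. Let $v_n(x,a)$ be the conditional expectation of $u_n$ given $x$ and $\xi_1=a$. Then $v_n=JBv_{n+1}$, where the operators $B$ and $J$ on $L^2(X\times\Sigma)$ are
\[
Bv(x,a)=\frac1q\sum_{b\ne a}v(x,b),\qquad Jv(x,a)=v(ax,a^{-1}).
\]
The operator $J$ is a unitary involution. The operator $B$ fixes the functions that do not depend on $a$, and multiplies their orthogonal complement by $-1/q$. Writing $v^\perp$ for the component of $v$ in this complement, we have
\[
\|v_{n+1}\|^2-\|v_n\|^2=(1-q^{-2})\|v_{n+1}^\perp\|^2 .
\]
Since $\|v_n\|\le\|u\|$, we get $v_n^\perp\to0$. Hence $v_n-Jv_{n+1}\to0$, and so $v_n-v_{n+2}\to0$. But $\|v_n-v_{n+2}\|$ is nondecreasing in $n$, because $JB$ is a contraction. Therefore $v_n=v_{n+2}$ for all $n$, and consequently $v_n^\perp=0$. Thus $v_n$ depends only on $x$, and $v_n(x)=v_{n+1}(ax)=v_n(bax)$ for all letters $a$ and~$b$. By our assumption $v_n$ is constant. By the Markov property, $v_n(\xi_n\cdots\xi_1x,\xi_{n+1})$ is the conditional expectation of $u$ given $x,\xi_1,\ldots,\xi_{n+1}$. These expectations converge to $u$, so $u$ is constant.

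\smallskip
(2) Put $\tilde f(x,\xi)=f(x)$ and fix a random point~$x$. For almost all $\xi$ the pair $(x,\xi)$ is random, and then $A_{G_n}\tilde f(x,\xi)\to\int f\dd\mu$ by Theorem~\ref{thm:lindenstrauss}. The functions $A_{G_n}\tilde f$ form a reverse martingale, so their supremum is integrable by Doob's $L\log L$ inequality. Hence the lower semicomputable function
\[
y\mapsto\int\sup_nA_{G_n}\tilde f(y,\xi)\dd m(\xi)
\]
is integrable, and it is finite at~$x$. By dominated convergence,
\[
c_n=\int A_{G_n}\tilde f(x,\xi)\dd m(\xi)\to\int f\dd\mu .
\]

It remains to express $c_n$ through spherical averages. For $1\le k\le n$ there are $(q-1)q^{k-1}$ elements of $G_n$ whose last nonzero coordinate is the $k$th. Such an element sends $(x,\xi)$ to a pair $(wx,\xi')$, where $\xi_k'\ne\xi_k$ and
\[
w=(\xi_k'\cdots\xi_1')^{-1}\xi_k\cdots\xi_1\in S_{2k}.
\]
If the element and $\xi$ are chosen at random, then $w$ is uniformly distributed in $S_{2k}$. Indeed, $w$ determines the first $k$ letters of $\xi$ and $\xi'$, leaves $q-1$ choices for $\xi_{k+1}$, and for each choice determines the element of~$G_n$. So
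\[
q^nc_n=f(x)+\sum_{k=1}^n(q-1)q^{k-1}A_{S_{2k}}f(x),
\]
and $A_{S_{2n}}f(x)=(qc_n-c_{n-1})/(q-1)\to\int f\dd\mu$.\qed
\end{proof}

\end{document}
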